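\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\F{\mathcal{F}}
\def\NN{\mathbb{N}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PM}{P}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\height}{height}

\title{Resolution of products of linear ideals via a determinant}
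\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be a product of ideals of linear forms. Conca and Tsakiris proved that, over an infinite field, $J$ has linear quotients and a minimal free resolution supported on the Dilworth truncation of a polymatroid. We give a short proof of their theorem, for $J$ and for all the ideals $J_P$ that they attach to poset ideals. The redundant generators are removed by expanding one vanishing determinant, and the resolution is exact because it is filtered by Koszul complexes. The Betti numbers, the projective dimension and the associated primes of $J$ follow.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be the space of linear forms of a polynomial ring $S$ over a field $K$, and let $\V=V_1,\dots,V_n$ be a subspace arrangement, that is, a list of non-zero subspaces of $V$. Each $V_i$ generates a prime ideal $I_i$, and our subject is the product $J=I_1\cdots I_n$. This ideal is related to the multiview varieties of computer vision \cite{AST,Li}, and it has recently been used to bound the regularity of unions of linear spaces \cite{HHT}.

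Conca and Herzog \cite{CH} found a primary decomposition of $J$ and deduced from it that the resolution of $J$ is linear. Derksen \cite{D} showed that the Hilbert series of $J$, and with it the Betti numbers, are determined by the rank function
$$\rk_\V(A)=\dim_K\sum_{i\in A}V_i,\qquad A\subseteq[n]=\{1,\dots,n\}.$$
The resolution itself was found by Conca and Tsakiris \cite{CT}. Set
$$\PM(\V)^*=\Big\{x\in\NN^n:\ \sum_{i\in A}x_i<\rk_\V(A)\ \text{ whenever }\ \emptyset\ne A\subseteq[n]\Big\}.$$
For $K$ infinite, they choose general bases of the $V_i$ and prove that $J$ has linear quotients with respect to generators indexed by $\PM(\V)^*$. They also prove that the same set cuts out the minimal free resolution of $J$ inside a tensor product of truncated Koszul complexes. Consequently
$$\sum_{i\ge0}\beta_i(J)z^i=\sum_{x\in\PM(\V)^*}(1+z)^{x_1+\dots+x_n}
\qquad\text{and}\qquad \pd J=\rk_\V^*([n]),$$
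where $\rk^*_\V$ is the Dilworth truncation
$$\rk_\V^*(A)=\min\Big\{\sum_{t=1}^p\big(\rk_\V(A_t)-1\big):\ A=A_1\sqcup\dots\sqcup A_p,\ \text{all } A_t\neq\emptyset\Big\}.$$
Their theorem covers a family of ideals $J_P\subseteq J$ indexed by poset ideals $P$.

The purpose of this note is to prove that theorem more simply, in the same generality. The proof in \cite{CT}, the only one we know of, has three main steps beyond linear algebra. First, the generators indexed outside $\PM(\V)^*$ are shown to be redundant. This is done by an induction that proves linearity of the resolution at the same time, passes to a smaller polynomial ring, and uses the bound on saturation given by regularity. Second, the complex is shown to be exact when the $V_i$ are spanned by disjoint sets of variables, by a Mayer--Vietoris argument. Third, exactness is transferred to an arbitrary arrangement through a Hilbert series criterion for regular sequences.

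We replace the first step by an explicit relation: each redundant generator comes from the diagonal of a square matrix whose rows sum to zero (Theorem \ref{colon}). This needs no induction and no homological algebra. We replace the second and third steps by one short exact sequence, because adding a point to $P$ enlarges the complex by exactly one Koszul complex (Theorem \ref{resolution}). The only homological inputs are the long exact sequence and the acyclicity of the Koszul complex on independent linear forms. The proof occupies Sections 1--3. In Section 4 we derive the associated primes and the primary decomposition, over any field and without appeal to \cite{CH}.

The statements are those of \cite{CT}, as are the ideals $J_P$ and the complexes $\K_P$. We also keep two of its arguments: Lemma \ref{dichotomy} condenses the linear algebra of \cite[Section 1]{CT}, and the easy half of Theorem \ref{colon} is proved as there. The other half adapts the determinant trick familiar from Nakayama's lemma \cite[Proposition 2.4]{AM}. Determinants of a similar kind give the equations of multiview varieties \cite{AST,Li}. Building a resolution from Koszul complexes, one generator at a time, is the method of Herzog and Takayama \cite{HT}. When all the basis vectors are distinct variables, $\K_P$ is the complex of boxes of Nagel and Reiner \cite{NR}, due to Corso and Nagel \cite{CN} for $n=2$. Dochtermann and Mohammadi \cite{DM} realized such monomial resolutions as iterated mapping cones.

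\section{Notation and general bases}

In Sections 1--3 the field $K$ is infinite. We write $S=\Sym_K(V)$, $d_i=\dim_KV_i$ and $V_A=\sum_{i\in A}V_i$. For $x\in\NN^n$ we put $x(A)=\sum_{i\in A}x_i$ and $|x|=x([n])$. We order $\NN^n$ componentwise, and a \emph{poset ideal} is a subset that contains every element lying below one of its elements. Both
$$D=\{a\in\NN^n:\ a_i<d_i\text{ for all } i\}$$
and $\PM(\V)^*$ are poset ideals, and $0\in\PM(\V)^*\subseteq D$.

Choose an ordered basis $f_{i0},f_{i1},\dots,f_{i,d_i-1}$ of each $V_i$. Our numbering starts at $0$, so the sets called $D$ and $D_\V$ in \cite{CT} are the translates of our $D$ and $\PM(\V)^*$ by $(1,\dots,1)$. For $c\in\NN^n$ with $c_i\le d_i$ for all $i$, let
$$W_c=\langle f_{ij}:\ i\in[n],\ j<c_i\rangle .$$
As in \cite{CT}, the bases are taken to be general in the following sense.

\begin{assumption}\label{general}
For each $c$, no other choice of ordered bases of $V_1,\dots,V_n$ gives a space $W_c$ of larger dimension.
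\end{assumption}

These are finitely many non-empty Zariski open conditions on the affine space $\prod_iV_i^{d_i}$, so such bases exist. We use the assumption only through the implication
\begin{equation}\label{G}
c_k<d_k\ \text{ and }\ f_{kc_k}\in W_c\quad\Longrightarrow\quad V_k\subseteq W_c .
\end{equation}
To see it, suppose $g\in V_k\setminus W_c$. Then $f_{k0},\dots,f_{k,c_k-1},g$ is the beginning of another basis of $V_k$. Let $c'$ be $c$ with its $k$-th entry raised by one. The new basis turns $W_{c'}=W_c$ into the larger space $W_c+Kg$, against Assumption \ref{general}.

\begin{lemma}\label{dichotomy}
Let $a\in D$ and set $U_i=\langle f_{ij}: j<a_i\rangle$, so that $W_a=U_1+\dots+U_n$.
\begin{itemize}
\item[(1)] If $a\in\PM(\V)^*$, then this sum is direct and $f_{ia_i}\notin W_a$ for every $i$.
\item[(2)] If $a\notin\PM(\V)^*$, then $V_T=\sum_{k\in T}U_k$ for some non-empty $T\subseteq[n]$.
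\end{itemize}
\end{lemma}

\begin{proof}
Let $T=\{i: V_i\subseteq W_a\}$. We claim:
\begin{center}
if $g_i\in U_i$ for all $i$ and $g_1+\dots+g_n\in V_T$, then $g_k=0$ for every $k\notin T$.
\end{center}
Suppose $k\notin T$ and $g_k\ne0$, and let $f_{kj}$ be the last basis vector occurring in $g_k$. Define $c$ by $c_k=j$, $c_i=d_i$ for $i\in T$, and $c_i=a_i$ for the remaining $i$. Solving for $f_{kj}$ gives $f_{kj}\in W_c$. By \eqref{G} we get $V_k\subseteq W_c\subseteq W_a$, which contradicts $k\notin T$.

If $T\neq\emptyset$, the claim and the inclusion $V_T\subseteq W_a$ give $V_T=\sum_{k\in T}U_k$. Hence $\rk_\V(T)\le a(T)$, and $a\notin\PM(\V)^*$.

If $T=\emptyset$, the claim says that the sum of the $U_i$ is direct, and \eqref{G} gives $f_{ia_i}\notin W_a$ for every $i$. For $A\neq\emptyset$ the space $\bigoplus_{i\in A}U_i$ is then a proper subspace of $V_A$. Hence $a(A)<\rk_\V(A)$, and $a\in\PM(\V)^*$. The two cases together prove the lemma.
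\end{proof}

The next fact goes back to Edmonds \cite{E}. It serves only to rewrite the projective dimension, and we recall the standard proof.

\begin{proposition}\label{dilworth}
One has $\max\{|x|:x\in\PM(\V)^*\}=\rk_\V^*([n])$.
\end{proposition}

\begin{proof}
Summing the defining inequalities of $\PM(\V)^*$ over the blocks of a partition gives $\le$. Now let $x$ be a maximal element of $\PM(\V)^*$, and call $A\ne\emptyset$ tight if $x(A)=\rk_\V(A)-1$. By maximality, every $i$ belongs to a tight set. If two tight sets $A$ and $B$ meet, then
$$x(A\cup B)=x(A)+x(B)-x(A\cap B)\ge\rk_\V(A)+\rk_\V(B)-\rk_\V(A\cap B)-1\ge\rk_\V(A\cup B)-1,$$
so $A\cup B$ is tight. The maximal tight sets $A_1,\dots,A_p$ therefore partition $[n]$, and $|x|=\sum_t(\rk_\V(A_t)-1)$.
\end{proof}

\section{Poset ideals and linear quotients}

For $a\in D$ and for a poset ideal $P\subseteq D$ we set
$$f_a=f_{1a_1}f_{2a_2}\cdots f_{na_n},\qquad J_P=(f_a: a\in P).$$
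Thus $J_D=J$ and $J_\emptyset=0$. We write $(W_a)$ for the prime ideal of $S$ generated by $W_a$.

\begin{theorem}\label{colon}
Let $P\subseteq D$ be a poset ideal, let $a$ be a maximal element of $P$, and set $Q=P\setminus\{a\}$.
\begin{itemize}
\item[(1)] If $a\in\PM(\V)^*$, then $f_a\notin(W_a)$ and $J_Q:f_a=(W_a)$.
\item[(2)] If $a\notin\PM(\V)^*$, then $f_a\in J_Q\subseteq(W_a)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $U_i$ be as in Lemma \ref{dichotomy}. Since $a$ is maximal, each $u\in Q$ has $u_i<a_i$ for some $i$, so $J_Q\subseteq(W_a)$. Since $P$ is a poset ideal, each $u<a$ lies in $Q$. Expanding in the chosen bases, we obtain:
\begin{equation}\label{lower}
\text{if some, and at least one, of the factors $f_{ka_k}$ of $f_a$ are replaced}
\end{equation}
\begin{center}
by elements of the corresponding $U_k$, the resulting product lies in $J_Q$.
\end{center}

(1) For $g\in U_k$ we have $gf_a=f_{ka_k}\cdot g\prod_{i\ne k}f_{ia_i}\in J_Q$ by \eqref{lower}. By Lemma \ref{dichotomy}(1) the prime ideal $(W_a)$ contains no factor of $f_a$, so it does not contain $f_a$. Therefore
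$$(W_a)\subseteq J_Q:f_a\subseteq(W_a):f_a=(W_a).$$

(2) Take $T$ as in Lemma \ref{dichotomy}(2), and for each $i\in T$ write
$$f_{ia_i}=\sum_{k\in T}g_{ik}\qquad\text{with } g_{ik}\in U_k .$$
Every row of the square matrix
$$M=\big(\delta_{ik}f_{ka_k}-g_{ik}\big)_{i,k\in T}$$
sums to zero, so $\det M=0$. Each term of the determinant takes one entry from each column, and all the $g_{ik}$ in column $k$ belong to $U_k$. Multiplying out, we see that $\det M$ equals $\prod_{k\in T}f_{ka_k}$ plus a sum of products in which at least one factor $f_{ka_k}$ has been replaced by an element of $U_k$. By \eqref{lower},
$$0=\det M\cdot\prod_{k\notin T}f_{ka_k}\equiv f_a \pmod{J_Q}. \qedhere$$
\end{proof}

\begin{corollary}\label{quotients}
Let $P\subseteq D$ be a poset ideal and set $P'=P\cap\PM(\V)^*$. Then $J_P=J_{P'}$. Moreover, the generators $f_a$ with $a\in P'$ have linear quotients when listed along any linear extension of $\le$.
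\end{corollary}

\begin{proof}
If $P\ne P'$, some maximal element of $P$ lies outside the poset ideal $\PM(\V)^*$. By Theorem \ref{colon}(2) we can delete it without changing $J_P$, and we repeat until $P'$ is reached. An initial segment of a linear extension of $P'$ is a poset ideal in which the last element is maximal, so Theorem \ref{colon}(1) gives the second assertion.
\end{proof}

\begin{example}
Let $J=(x,y)(y,z)(z,x)$ in characteristic different from $2$. The bases
$$f_{10},f_{11}=x+y,\ x-y,\qquad f_{20},f_{21}=y+z,\ y-z,\qquad f_{30},f_{31}=z+x,\ z-x$$
are general, and $(1,1,1)$ is the only point of $D=\{0,1\}^3$ outside $\PM(\V)^*$. The relation that removes the corresponding generator is
$$0=\det\begin{pmatrix}f_{11}&f_{20}&-f_{30}\\-f_{10}&f_{21}&f_{30}\\f_{10}&-f_{20}&f_{31}\end{pmatrix}
=f_{(1,1,1)}+f_{(1,0,0)}+f_{(0,1,0)}+f_{(0,0,1)}.$$
\end{example}

\section{The minimal free resolution of $J_P$}

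Take the Koszul complex on $f_{i0},\dots,f_{i,d_i-1}$, delete its term of homological degree $0$, and lower all homological degrees by one. Call the result $\K^{(i)}$, and set $\K=\K^{(1)}\otimes_S\dots\otimes_S\K^{(n)}$. This complex has a basis $e_A$ indexed by the tuples $A=(A_1,\dots,A_n)$ of non-empty sets $A_i\subseteq\{0,\dots,d_i-1\}$. The element $e_A$ has homological degree $\sum_i(\#A_i-1)$ and internal degree $\sum_i\#A_i$. The differential is
\begin{equation}\label{diff}
\partial e_A=\sum_{i:\,\#A_i>1}\ \sum_{j\in A_i}(-1)^{\sigma(i,j)}f_{ij}\,e_{(A_1,\dots,A_i\setminus\{j\},\dots,A_n)},
\end{equation}
with $\sigma(i,j)=\sum_{k<i}(\#A_k-1)+\#\{l\in A_i:l<j\}$. The deleted Koszul maps define an augmentation $\K_0\to S$, which sends $e_{(\{a_1\},\dots,\{a_n\})}$ to $f_a$.

Write $\max A=(\max A_1,\dots,\max A_n)$. For a poset ideal $P\subseteq D$, let $\K_P$ be the span of the $e_A$ with $\max A\in P$. Removing an element from a set cannot raise its maximum, so $\K_P$ is a subcomplex. The augmentation maps $(\K_P)_0$ onto $J_P$. This is the complex of \cite[Theorem 4.6]{CT}, written directly over $S$.

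\begin{theorem}\label{resolution}
For every poset ideal $P\subseteq D$, the complex $\K_{P\cap\PM(\V)^*}$ is a minimal free resolution of $J_P$, and it is linear. In particular, $\K_{\PM(\V)^*}$ is a minimal free resolution of $J$.
\end{theorem}

\begin{proof}
By Corollary \ref{quotients} we may assume $P\subseteq\PM(\V)^*$. The entries of $\partial$ are linear forms, so it suffices to show that $\K_P\to J_P\to0$ is exact. We use induction on $\#P$, the case $P=\emptyset$ being trivial. Let $a$ be maximal in $P$ and let $Q=P\setminus\{a\}$.

The quotient $\K_P/\K_Q$ has as a basis the $e_A$ with $\max A=a$. For these, $A_i=B_i\cup\{a_i\}$, where $B_i$ is an arbitrary subset of $\{0,\dots,a_i-1\}$, and the homological degree is $\sum_i\#B_i$. The terms of \eqref{diff} with $j=a_i$ lie in $\K_Q$ and so vanish in the quotient. For the other terms, $j\in B_i$ and
$$\sigma(i,j)=\sum_{k<i}\#B_k+\#\{l\in B_i:l<j\}.$$
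Hence $\K_P/\K_Q$ is, signs included, the Koszul complex on the forms $f_{ij}$ with $j<a_i$, listed lexicographically. By Lemma \ref{dichotomy}(1) these forms are a basis of $W_a$, so the complex resolves $S/(W_a)$. The induced augmentation $(\K_P/\K_Q)_0=S\to J_P/J_Q$ is multiplication by $f_a$. It is onto, and its kernel is $(W_a)$ by Theorem \ref{colon}(1).

Thus, in the short exact sequence of augmented complexes
$$0\longrightarrow\big(\K_Q\to J_Q\big)\longrightarrow\big(\K_P\to J_P\big)\longrightarrow\big(\K_P/\K_Q\to J_P/J_Q\big)\longrightarrow0,$$
the third complex is exact. The first is exact by induction, and therefore so is the second.
\end{proof}

\begin{corollary}\label{betti}
Let $P\subseteq\PM(\V)^*$ be a poset ideal. Then the $f_a$ with $a\in P$ generate $J_P$ minimally, and
$$\sum_{i\ge0}\beta_i(J_P)z^i=\sum_{a\in P}(1+z)^{|a|}.$$
In particular, $\beta_i(J)=\sum_{a\in\PM(\V)^*}\binom{|a|}{i}$ and $\pd J=\rk_\V^*([n])$.
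\end{corollary}

\begin{proof}
There are $\binom{|a|}{i}$ basis elements $e_A$ of homological degree $i$ with $\max A=a$. The last equality is then Proposition \ref{dilworth}.
\end{proof}

\begin{remark}\label{anyfield}
Extending scalars from $K$ to $K(t)$ changes neither $\rk_\V$ nor the graded Betti numbers of $J$. So the linearity of the resolution of $J$, and the formulas for $\beta_i(J)$ and $\pd J$, are valid over every field.
\end{remark}

\section{Associated primes and primary decomposition}

In this section $K$ is arbitrary. For $\emptyset\neq B\subseteq[n]$ set $I_B=\sum_{i\in B}I_i$ and $\Pi_B=\prod_{i\in B}I_i$. The ideal $I_B$ is prime of height $\rk_\V(B)$. We call $B$ a \emph{flat} if $V_i\not\subseteq V_B$ for all $i\notin B$. Let $\F$ be the set of non-empty flats $B$ with $\rk^*_\V(B)=\rk_\V(B)-1$. The following is \cite[Theorem 3.2]{CT}. The first part of our proof is a variant of the localization argument given there.

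\begin{theorem}\label{primary}
One has $\Ass(S/J)=\{I_B:B\in\F\}$, and $J=\bigcap_{B\in\F}I_B^{\#B}$ is an irredundant primary decomposition.
\end{theorem}

\begin{proof}
Let $\p\supseteq J$ be a prime ideal. Then $B=\{i:I_i\subseteq\p\}$ is a non-empty flat, and $JS_\p=\Pi_BS_\p$. The ideal $\Pi_B$ is extended from $R=\Sym_K(V_B)$. Hence $S/\Pi_B$ has a minimal free resolution with entries in $I_B\subseteq\p$, and this resolution stays minimal over $S_\p$. Applying Corollary \ref{betti} and Remark \ref{anyfield} to the $V_i$ with $i\in B$, we find
$$\pd_{S_\p}(S/J)_\p=\rk^*_\V(B)+1\le\rk_\V(B)\le\height\p .$$
By the Auslander--Buchsbaum formula, $\p\in\Ass(S/J)$ if and only if both inequalities are equalities, that is, $B\in\F$ and $\p=I_B$. Every non-empty flat $B$ arises in this way from $\p=I_B$, so the first assertion follows.

Let $N=\bigcap_{B\in\F}I_B^{\#B}$, which contains $J$, and suppose $N\neq J$. An associated prime of $N/J\subseteq S/J$ has the form $I_B$ with $B\in\F$. Put $m=\#B$. Localizing at $I_B$ shows that $I_B$ is also associated to $I_B^m/\Pi_B$. Let $R$ be as above, with dimension $r$ and graded maximal ideal $\m$, and let $\Pi=\prod_{i\in B}V_iR$. Since $\Pi$ has a linear resolution, the socle of $R/\Pi$, which is isomorphic to $\Tor^R_r(R/\Pi,K)(r)$, is concentrated in degree $m-1$. So $\m^m/\Pi$ has zero socle, and some element of $\m$ is a non-zerodivisor on it. That element lies in $I_B$ and remains a non-zerodivisor on $(\m^m/\Pi)\otimes_RS=I_B^m/\Pi_B$, a contradiction.

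Thus $N=J$. The ideals $I_B^{\#B}$ are primary and their radicals are the distinct associated primes of $S/J$, so none of them can be omitted.
\end{proof}

\begin{corollary}
For all positive integers $u_1,\dots,u_n$, the ideal $I_1^{u_1}\cdots I_n^{u_n}$ has the same projective dimension and the same associated primes as $J$.
\end{corollary}

\begin{proof}
This ideal is the product attached to the arrangement $\V'$ in which each $V_i$ is listed $u_i$ times. Adding to a set another copy of one of its members does not change its rank. So a vector lies in $\PM(\V')^*$ exactly when summing its entries over the copies of each $V_i$ gives a vector of $\PM(\V)^*$. The maximum of $|x|$ is therefore the same on both sets, and so the projective dimensions agree. For the same reason, the flats of $\V'$ are the sets $B'$ consisting of all copies of the members of a flat $B$ of $\V$. Proposition \ref{dilworth}, applied to the subarrangements indexed by $B$ and $B'$, gives $\rk^*_{\V'}(B')=\rk^*_\V(B)$. Now apply Theorem \ref{primary}.
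\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} C.~Aholt, B.~Sturmfels and R.~Thomas, \emph{A Hilbert scheme in computer vision}, Canad. J. Math. \textbf{65} (2013), 961--988.

\bibitem{AM} M.~F.~Atiyah and I.~G.~Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

\bibitem{CT} A.~Conca and M.~C.~Tsakiris, \emph{Resolution of ideals associated to subspace arrangements}, Algebra Number Theory \textbf{16} (2022), 1121--1140. Statement numbers refer to arXiv:1910.01955.

\bibitem{CN} A.~Corso and U.~Nagel, \emph{Monomial and toric ideals associated to Ferrers graphs}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1371--1395.

\bibitem{D} H.~Derksen, \emph{Hilbert series of subspace arrangements}, J. Pure Appl. Algebra \textbf{209} (2007), 91--98.

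\bibitem{DM} A.~Dochtermann and F.~Mohammadi, \emph{Cellular resolutions from mapping cones}, J. Combin. Theory Ser. A \textbf{128} (2014), 180--206.

\bibitem{E} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial structures and their applications, Gordon and Breach, 1970, 69--87.

\bibitem{HT} J.~Herzog and Y.~Takayama, \emph{Resolutions by mapping cones}, Homology Homotopy Appl. \textbf{4} (2002), 277--294.

\bibitem{HHT} X.~Hong, Y.-S.~Huang and M.~C.~Tsakiris, \emph{Order-tight bounds for the Castelnuovo--Mumford regularity of subspace arrangements}, arXiv:2612.24661.

\bibitem{Li} B.~Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. IMRN (2018), 4190--4228.

\bibitem{NR} U.~Nagel and V.~Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. \textbf{16} (2009), no.~2, Research Paper 3.

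\end{thebibliography}

\end{document}
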